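\documentclass[10pt]{article}
\usepackage{indentfirst}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\frakM}{{\mathfrak M}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Art}{{\mathrm{Art}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Runiv}{R_{\bar\rho}^{\Box}}
\newcommand{\Sh}{S_{\bar\rho}^{h,\Box}}
\newcommand{\Rcris}{R_{\bar\rho}^{\mathrm{cris},h,\Box}}
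\newcommand{\Fh}{\calF_{\bar\rho}^{h,\Box}}

\begin{document}
\title{Crystalline deformation rings via maximal prismatic $F$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Min's theorem that Kisin's crystalline deformation ring parametrises, up to $p$-power torsion, the deformations with a finitely generated prismatic $F$-model of bounded height, and that it carries a maximal such model. The main point is that the inverse limit of the maximal torsion models is finitely generated by Hilbert's basis theorem. As a by-product, the universal model exists before the $p$-power torsion is removed.
\end{abstract}
\tableofcontents

\section{Introduction}

Kisin's crystalline deformation rings \cite{Kis08} are a basic local input to modularity lifting theorems. They are defined by their points in characteristic zero, and the definition gives no direct description of their points in Artinian rings. One would therefore like to recover them from a deformation problem.

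Up to $p$-power torsion, Liu \cite{Liu07} achieved this with torsion crystalline representations. Min \cite{Min26} has recently done so with prismatic $F$-crystals, and has also constructed a universal prismatic $F$-crystal over Kisin's ring. In this note we derive both of Min's results from one elementary finiteness lemma.

Throughout, $K/\bQ_p$ is a finite extension, $k$ is its residue field, $G_K$ is its absolute Galois group and $h\geq 0$ is an integer. Fix a Breuil--Kisin prism $(\frakS,(E))$ for $\calO_K$, so that $\frakS=W(k)[[u]]$, $\varphi(u)=u^p$ and $E$ is an Eisenstein polynomial of degree $e$. Its \v Cech nerve in the absolute prismatic site of $\calO_K$ is denoted $\frakS^{(\bullet)}$. The map $\varphi:\frakS\to\frakS$ is finite free. The projections $p_0,p_1:\frakS\to\frakS^{(1)}$ and $q_0,q_1,q_2:\frakS\to\frakS^{(2)}$ are flat by \cite[Lemma 3.5]{DLMS24}.

A \emph{coefficient ring} is a complete Noetherian local ring $(R,\frakm)$ with finite residue field of characteristic $p$. For an $\frakS$-algebra $B$ we put $B_R=\varprojlim_n B\otimes_{\bZ_p}R/\frakm^n$. For example, $\frakS_R=(W(k)\otimes_{\bZ_p}R)[[u]]$, which is Noetherian and $\frakm$-adically complete.

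Let $A$ be an Artinian coefficient ring. A \emph{Laurent $F$-crystal} over $A$ is a finite projective module $N$ over $\frakS_A[1/u]=\frakS_A[1/E]$, with an isomorphism $\Phi:\varphi^*N\cong N$ and a stratification. Here a \emph{stratification} is an isomorphism $\epsilon$ between the two pullbacks to $\frakS_A^{(1)}$ which commutes with $\Phi$ and is a cocycle over $\frakS_A^{(2)}$. The deformation problem is formulated through the following dictionary.

\begin{thm}[{\cite[Theorem 1.1]{Min23}}]\label{Laurent}
Laurent $F$-crystals over $A$ form a groupoid equivalent to that of continuous representations of $G_K$ on finite free $A$-modules. The equivalence commutes with extension of scalars.
\end{thm}

For a coefficient ring $R$ and a continuous $\rho:G_K\to\GL_d(R)$, we write $N_{R/\frakm^n}$ for the Laurent $F$-crystal of $\rho\bmod\frakm^n$, and $N_R=\varprojlim_nN_{R/\frakm^n}$. The representation is recovered by taking Frobenius invariants over $W(\mathbb C_p^\flat)$, an operation in which the coefficients play no part. In particular, if $R$ is finite flat over $\bZ_p$, then $N_R$ is also the Laurent $F$-crystal of the underlying $\bZ_p$-representation.

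\begin{dfn}[{\cite{Min26}}]\label{model}
A finitely generated prismatic $F$-model of $\rho$ of height at most $h$, or simply a \emph{model} of $\rho$, consists of
\begin{enumerate}
\item a finitely generated $u$-torsion-free $\frakS_R$-module $\frakM$, with an injective linear map $\Phi:\varphi^*\frakM\to\frakM$ whose cokernel is killed by $E^h$;
\item a stratification $\epsilon:\frakM\otimes_{\frakS_R,p_0}\frakS_R^{(1)}\cong\frakM\otimes_{\frakS_R,p_1}\frakS_R^{(1)}$;
\item compatible isomorphisms of Laurent $F$-crystals $(\frakM/\frakm^n\frakM)[1/u]\cong N_{R/\frakm^n}$ for $n\geq1$.
\end{enumerate}
A model $\frakM\subseteq N_R$ is \emph{maximal} if it contains the image in $N_R$ of every model.
\end{dfn}

By Lemma \ref{completion}, completing the tensor products in (2) $\frakm$-adically changes nothing, and (3) amounts to an isomorphism $\frakM\otimes_{\frakS_R}\frakS_R[1/u]^\wedge_\frakm\cong N_R$.

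Our only input on crystalline representations is the theorem of Bhatt--Scholze, combined with Kisin's description of the Hodge--Tate weights in terms of the cokernel of $\Phi$. Signs are chosen so that effective $F$-crystals have non-negative weights.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{BS23}, \cite[Lemma 1.2.2]{Kis06}}]\label{BS}
A continuous representation $G_K\to\GL_r(\bZ_p)$ is crystalline with Hodge--Tate weights in $[0,h]$ if and only if it has a model which is free over $\frakS$.
\end{thm}

Now fix a finite field $\bF$ of characteristic $p$ and a representation $\bar\rho:G_K\to\GL_d(\bF)$ which has a model. Let $\Runiv$ be its universal framed deformation ring. Kisin's ring $\Rcris$ is the $\bZ_p$-flat quotient of $\Runiv$ with the following property: a map from $\Runiv$ to a finite flat $W(\bF)$-algebra factors through $\Rcris$ exactly when the resulting representation is crystalline with Hodge--Tate weights in $[0,h]$.

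\begin{dfn}[{\cite{Min26}}]
Let $\Art_{W(\bF)}$ be the category of Artinian local $W(\bF)$-algebras with residue field $\bF$. For $A\in\Art_{W(\bF)}$, let $\Fh(A)$ be the set of lifts $G_K\to\GL_d(A)$ of $\bar\rho$ which have a model.
\end{dfn}

We will prove the following.

\begin{thm}[{Theorems \ref{representable}, \ref{flat quotient}, \ref{universal}}]\label{main}
\leavevmode
\begin{enumerate}
\item A quotient $\Sh$ of $\Runiv$ pro-represents $\Fh$.
\item As quotients of $\Runiv$, we have $\Sh/\Sh[p^\infty]=\Rcris$.
\item Over any nonzero quotient of $\Sh$, the universal deformation has a maximal finitely generated prismatic $F$-model of height at most $h$. In particular this holds over $\Rcris$.
\end{enumerate}
\end{thm}

This is the main theorem of \cite{Min26}, where (3) is stated for $\Rcris$ only. There the three parts have separate proofs. Part (1) comes from Schlessinger's criterion. Part (2) uses a bound of Hellmann on $u$-torsion, a repeated extraction of subsequences, and the structure theory of Breuil--Kisin modules. Part (3) uses two successive limits and Chevalley's theorem, and takes its finiteness from the Breuil--Kisin module which \cite{Kis08} obtains by pushforward from a projective moduli scheme.

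We need none of these tools, and we prove (3) before (2). Given a quotient $(R,\frakm)$ of $\Sh$, let $\frakM$ be the inverse limit of the maximal models over the rings $R/\frakm^n$, and filter it by the kernels of the maps to $N_{R/\frakm^n}$. The formation of maximal models is additive and left exact. This gives an inclusion
\[
\gr\frakM\subseteq N_\bF^+\otimes_\bF\gr_\frakm R,
\]
where $N_\bF^+$ is the maximal model of $\bar\rho$. The right hand side is a Noetherian module. It follows at once that $\frakM$ is finitely generated and that its filtration defines the $\frakm$-adic topology, so that Frobenius and stratification pass to the limit. When $R$ is finite flat over $\bZ_p$, left exactness also shows that $\frakM$ is free over $\frakS$, which gives (2).

\begin{rmk}
Several ingredients are borrowed. Maximal torsion Breuil--Kisin modules are due to Caruso--Liu \cite{CL09}; see also \cite[\S5.3]{EG21}. Part (1) is proved by Ramakrishna's method \cite{Ram93}. Taking a limit of maximal prismatic models, and observing that this limit is $p$-saturated, are both ideas from \cite[\S3]{Min26}. Passing to a graded module is a classical device, as in \cite[Proposition 10.24]{AM69} and the proof of the theorem on formal functions \cite[\S\S3.3, 4.1]{EGA3}. What this note adds is its application to maximal models in Lemma \ref{key}.
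\end{rmk}

\section*{AI disclosure}
This note was written by an AI model and has not been refereed.

\section{Lattices and the deformation functor}

We begin with torsion objects, for which it is convenient to forget the coefficients. For a ring map $g:\frakS\to B$ and an $\frakS$-module $M$, write $g^*M=M\otimes_{\frakS,g}B$. Let $\calC$ be the additive category of $\frakS[1/u]$-modules $M$ killed by a power of $p$ and equipped with linear isomorphisms $\Phi:\varphi^*M\cong M$ and $\epsilon:p_0^*M\cong p_1^*M$. Morphisms are the $\frakS$-linear maps commuting with $\Phi$ and $\epsilon$.

A Laurent $F$-crystal $N_A$ over an Artinian coefficient ring $A$ is an object of $\calC$ on which $A$ acts by endomorphisms. It is flat over $A$, so $X\mapsto N_A\otimes_AX$ is an exact functor from finite $A$-modules to $\calC$.

\begin{dfn}
An $\frakS$-submodule $L$ of $M\in\calC$ is \emph{stable} if
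\[
E^hL\subseteq\Phi(\varphi^*L)\subseteq L\qquad\text{and}\qquad\epsilon(p_0^*L)=p_1^*L.
\]
It is a \emph{lattice} if, in addition, it is finitely generated and $L[1/u]=M$.
\end{dfn}

\begin{lem}\label{operations}
Let $f:M\to M'$ be a morphism in $\calC$.
\begin{enumerate}
\item If $f$ is surjective, the image of a lattice is a lattice.
\item If $f$ is injective, the preimage of a lattice is a lattice.
\item If $L\subseteq M$ and $L'\subseteq M'$ are lattices, so are $L\oplus L'\subseteq M\oplus M'$ and $f(L)+L'\subseteq M'$.
\end{enumerate}
\end{lem}
\begin{proof}
The functors $\varphi^*,p_0^*,p_1^*$ are exact, so they commute with sums, images and preimages of submodules. As $\Phi$ and $\epsilon$ are bijective and commute with $f$, these three operations preserve stability. The other two conditions are immediate in each case, since $\frakS$ is Noetherian.
\end{proof}

The next lemma is well known, and we include its proof for completeness.

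\begin{lem}[{cf.\ \cite[\S3.2]{CL09}, \cite[Lemma 5.3.14]{EG21}}]\label{finite}
An object $M\in\calC$ has only finitely many lattices.
\end{lem}
\begin{proof}
Since $E\equiv u^e\bmod p$, we can choose $a$ and $t$ with $p^aM=0$ and $u^t\in(E^h,p^a)$. Let $L,L'$ be lattices, put $Q=(L+L')/L'$, and let $j\geq0$ be minimal with $u^jQ=0$. Then
\[
u^{t+j}\Phi(\varphi^*L)\subseteq u^{t+j}L\subseteq u^tL'\subseteq E^hL'\subseteq\Phi(\varphi^*L'),
\]
so $u^{t+j}$ kills $\varphi^*Q$. If $j\geq1$, then $u^{p(j-1)}\varphi^*Q=\varphi^*(u^{j-1}Q)$ is nonzero because $\varphi$ is faithfully flat. Hence $p(j-1)<t+j$, which forces $j\leq t+1$. By symmetry, $u^{t+1}L\subseteq L'\subseteq u^{-t-1}L$. For fixed $L$ this leaves finitely many $L'$, as $u^{-t-1}L/u^{t+1}L$ is a finite set.
\end{proof}

Thus if $M$ has a lattice, it has a greatest one, namely the sum of all of them. We denote it by $M^+$.

\begin{lem}\label{plus}
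On objects having a lattice, $M\mapsto M^+$ is an additive functor. Moreover:
\begin{enumerate}
\item If $f:M\to M'$ is injective, then $f^{-1}((M')^+)=M^+$.
\item A representation over an Artinian coefficient ring $A$ has a model if and only if $N_A$ has a lattice.
\end{enumerate}
\end{lem}
\begin{proof}
For any morphism $f$, the sum $f(M^+)+(M')^+$ is a lattice, so $f(M^+)\subseteq(M')^+$. This gives an additive functor and one inclusion in (1). The other inclusion follows from Lemma \ref{operations}(2).

For (2), a model is the same thing as a lattice in $N_A$ preserved by $A$, since by flatness the conditions on $\epsilon$ are inherited from $N_A$. The lattice $N_A^+$ is preserved by $A$ by functoriality.
\end{proof}

\begin{thm}\label{representable}
A quotient $\Sh$ of $\Runiv$ pro-represents $\Fh$.
\end{thm}
\begin{proof}
Write $R=\Runiv$. Let $\Sigma$ be the set of proper open ideals $J$ such that $N_{R/J}$ has a lattice. It contains the maximal ideal. By Lemma \ref{operations}, a proper ideal containing a member of $\Sigma$ lies in $\Sigma$. By the same lemma $\Sigma$ is closed under finite intersections, because $N_{R/(J\cap J')}$ embeds in $N_{R/J}\oplus N_{R/J'}$.

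Put $I=\bigcap_{J\in\Sigma}J$. As $R$ is compact, an open ideal containing $I$ contains a finite intersection of members of $\Sigma$. Hence $\Sigma$ consists of all the proper open ideals containing $I$.

Now let $R\to A$ classify a lift of $\bar\rho$ to $A\in\Art_{W(\bF)}$, and let $J$ be its kernel. The object $N_A=N_{R/J}\otimes_{R/J}A$ contains $N_{R/J}$, and it is a quotient of a finite direct sum of copies of $N_{R/J}$. So $N_A$ has a lattice if and only if $J\in\Sigma$, that is, if and only if $I\subseteq J$. By Lemma \ref{plus}(2) we may take $\Sh=R/I$.
\end{proof}

\section{Universal prismatic $F$-model}

In this section $(R,\frakm)$ is any coefficient ring with residue field $\bF$, and $\rho:G_K\to\GL_d(R)$ is a continuous representation such that $\rho\bmod\frakm^n$ has a model for every $n$. By Theorem \ref{representable}, the universal deformation over a nonzero quotient of $\Sh$ is an example. We abbreviate $N_n=N_{R/\frakm^n}$, with $N_0=0$, and define the $\frakS_R$-modules
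\[
\frakM=\varprojlim_nN_n^+\subseteq N_R,\qquad F^n=\Ker(\frakM\to N_n).
\]

\begin{thm}\label{universal}
The module $\frakM$ is a maximal model of $\rho$.
\end{thm}

The following lemma is the heart of the proof.

\begin{lem}\label{key}
The $\frakS_R$-module $\frakM$ is finitely generated, and there is an integer $c\geq0$ such that
\[
F^{n+c}\subseteq\frakm^n\frakM\subseteq F^n\qquad\text{for all }n\geq0.
\]
\end{lem}
\begin{proof}
We have $F^0=\frakM$, $\frakm F^n\subseteq F^{n+1}$ and $\bigcap_nF^n=0$. So $\gr\frakM=\bigoplus_nF^n/F^{n+1}$ is a graded module over $G=\frakS\otimes_{\bZ_p}\gr_\frakm R$, where $\gr_\frakm R=\bigoplus_n\frakm^n/\frakm^{n+1}$. The ring $G$ is a finitely generated $k[[u]]$-algebra, hence Noetherian.

Since $N_{n+1}$ is flat over $R/\frakm^{n+1}$, multiplication gives an isomorphism in $\calC$
\[
N_1\otimes_\bF\frakm^n/\frakm^{n+1}\cong\frakm^nN_{n+1}=\Ker(N_{n+1}\to N_n).
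\]
The left hand side is a finite direct sum of copies of $N_1$, so by additivity its greatest lattice is $N_1^+\otimes_\bF\frakm^n/\frakm^{n+1}$. Lemma \ref{plus}(1) now gives
\[
F^n/F^{n+1}\subseteq N_{n+1}^+\cap\frakm^nN_{n+1}=N_1^+\otimes_\bF\frakm^n/\frakm^{n+1}.
\]
Summing over $n$, we obtain an inclusion of graded $G$-modules
\[
\gr\frakM\subseteq N_1^+\otimes_\bF\gr_\frakm R.
\]
The right hand side is finitely generated over $G$. Therefore so is $\gr\frakM$.

Choose $x_i\in F^{n_i}$, for $1\leq i\leq r$, whose classes in $F^{n_i}/F^{n_i+1}$ generate $\gr\frakM$. With the convention $\frakm^j=R$ for $j\leq0$, this means that
\[
F^m=\sum_i\frakm^{m-n_i}\frakS_Rx_i+F^{m+1}\qquad\text{for all }m\geq0.
\]
Let $x\in F^n$. Applying this equality for $m=n,n+1,\dots$, we find $a_{i,m}\in\frakm^{m-n_i}\frakS_R$ such that $x-\sum_i\sum_{n\leq m<s}a_{i,m}x_i\in F^s$ for every $s\geq n$. The series $\sum_{m\geq n}a_{i,m}$ converges to an element $a_i\in\frakm^{n-n_i}\frakS_R$, and $x-\sum_ia_ix_i$ lies in $\bigcap_sF^s=0$. Thus
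\[
F^n=\sum_i\frakm^{n-n_i}\frakS_Rx_i.
\]
The case $n=0$ shows that the $x_i$ generate $\frakM$, and we can take $c=\max_in_i$.
\end{proof}

We also need a standard fact about completed tensor products.

\begin{lem}\label{completion}
Let $g:\frakS\to B$ be flat and let $P$ be a finitely generated $\frakS_R$-module. Then the natural map $P\otimes_{\frakS_R}B_R\to\varprojlim_ng^*(P/\frakm^nP)$ is an isomorphism.
\end{lem}
\begin{proof}
This is clear for free $P$, so it suffices to show that the target is exact in $P$. A short exact sequence $0\to P'\to P\to P''\to0$ gives exact sequences
\[
0\to g^*\bigl(P'/(P'\cap\frakm^nP)\bigr)\to g^*(P/\frakm^nP)\to g^*(P''/\frakm^nP'')\to0.
\]
The transition maps are surjective, so the limit is exact. By the Artin--Rees lemma, its first term is $\varprojlim_ng^*(P'/\frakm^nP')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Fix $n$. The images of $N_m^+$ in $N_n$, for $m\geq n$, form a decreasing sequence of lattices. By Lemma \ref{finite} it is eventually constant, say equal to $L_n$. The maps $L_{n+1}\to L_n$ are surjective and $\frakM=\varprojlim_nL_n$, so $\frakM/F^n=L_n$. By Lemmas \ref{key} and \ref{completion}, for every flat map $g:\frakS\to B$ we have
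\begin{equation}\label{limit}
\frakM\otimes_{\frakS_R}B_R=\varprojlim_ng^*(\frakM/\frakm^n\frakM)=\varprojlim_ng^*L_n.
\end{equation}
We now check the three conditions of Definition \ref{model}.

The module $\frakM$ is finitely generated by Lemma \ref{key}, and it is $u$-torsion-free since it lies in $N_R$. By \eqref{limit} for $g=\varphi$, the injections $\Phi:\varphi^*L_n\to L_n$ give an injection $\Phi:\varphi^*\frakM\to\frakM$. For $x=(x_n)_n\in\frakM$, the elements $\Phi^{-1}(E^hx_n)\in\varphi^*L_n$ are compatible and define a preimage of $E^hx$. This proves (1).

By \eqref{limit} for $g=p_0,p_1$, the isomorphisms $\epsilon:p_0^*L_n\cong p_1^*L_n$ give the isomorphism required in (2). It commutes with $\Phi$ because it does so for each $L_n$. The cocycle condition follows in the same way from \eqref{limit} for $g=q_0,q_1,q_2$.

By Lemma \ref{key} we have $\frakM/\frakm^n\frakM=L_{n+c}/\frakm^nL_{n+c}$, compatibly with $\Phi$ and $\epsilon$. Inverting $u$ gives $N_{n+c}/\frakm^nN_{n+c}=N_n$, which is (3).

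Finally, let $\frakM'$ be any model of $\rho$. The image of $\frakM'/\frakm^n\frakM'$ in $(\frakM'/\frakm^n\frakM')[1/u]=N_n$ is a lattice, so it lies in $N_n^+$. Hence the image of $\frakM'$ in $N_R$ lies in $\frakM$.
\end{proof}

\section{Crystalline deformation ring}

It remains to compare $\Sh$ with Kisin's ring. For this we apply Theorem \ref{universal} to coefficient rings that are finite over $\bZ_p$.

\begin{prop}\label{points}
Let $B$ be a nonzero finite flat $W(\bF)$-algebra and let $\Runiv\to B$ be a map of $W(\bF)$-algebras. This map factors through $\Sh$ if and only if the resulting representation $\rho_B$ is crystalline with Hodge--Tate weights in $[0,h]$.
\end{prop}
\begin{proof}
Let $A\subseteq B$ be the image of $\Runiv$. Then $\rho_B[1/p]$ contains $\rho_A[1/p]$ and is a quotient of a finite direct sum of copies of it. So we may replace $B$ by $A$, a coefficient ring which is finite flat over $\bZ_p$ and whose topology is the $p$-adic one. Put $N=N_A$. This module is $p$-torsion-free, and $N/p^nN=N_{A/p^n}$. By Theorem \ref{representable} and Lemma \ref{plus}(2), the map factors through $\Sh$ if and only if every $N/p^nN$ has a lattice.

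Suppose that $\rho_A$ is crystalline with weights in $[0,h]$. By Theorem \ref{BS}, the underlying $\bZ_p$-representation has a model which is free over $\frakS$. Its reduction modulo $p^n$ is a lattice in $N/p^nN$.

Conversely, suppose that every $N/p^nN$ has a lattice. Theorem \ref{universal} gives a model $\frakM$ of $\rho_A$, and $\frakM=\varprojlim_n(N/p^nN)^+$ by cofinality. As $A$ is finite free over $\bZ_p$, it is also a model of the underlying $\bZ_p$-representation. By Theorem \ref{BS}, we only have to show that $\frakM$ is free over $\frakS$.

Let $x\in N$ satisfy $px\in\frakM$. Applying Lemma \ref{plus}(1) to the injection $p:N/p^nN\to N/p^{n+1}N$, we see that $x\bmod p^n$ lies in $(N/p^nN)^+$ for every $n$. So $x\in\frakM$. Thus $\frakM/p\frakM$ embeds in $N/pN$. It is therefore a finitely generated torsion-free $k[[u]]$-module, hence free. Since $\frakM$ is finitely generated and $p$-torsion-free, a basis of $\frakM/p\frakM$ lifts to a basis of $\frakM$.
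\end{proof}

\begin{thm}\label{flat quotient}
As quotients of $\Runiv$, we have $\Sh/\Sh[p^\infty]=\Rcris$.
\end{thm}
\begin{proof}
By Proposition \ref{points}, the ring $\Sh/\Sh[p^\infty]$ has the defining property of $\Rcris$. We recall why this property determines a $\bZ_p$-flat quotient $R$ of $\Runiv$. It suffices to show that any nonzero $x\in R$ survives in a quotient of $R$ which is finite flat over $\bZ_p$.

By Krull's intersection theorem, $x\notin\frakn^r$ for some maximal ideal $\frakn$ of $R[1/p]$ and some $r$. Let $A$ be the image of $R$ in $R[1/p]/\frakn^r$. It is a $\bZ_p$-flat coefficient ring with $A[1/p]$ Artinian, so it has dimension one. Hence $A/p$ is finite, and $A$ is finite flat over $\bZ_p$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
The existence of $\Rcris$ was not used in Proposition \ref{points}. So the argument also deduces that existence from the theorem of Bhatt--Scholze, without the projective moduli schemes of Breuil--Kisin modules used in \cite{Kis08} and \cite{Bar20}. We make no claim as to whether $\Sh[p^\infty]$ vanishes.
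\end{rmk}

\end{document}
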